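\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,enumitem}
\setlist[enumerate]{label={\rm(\roman*)}}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\PSL{\mathrm{PSL}}
\def\Sp{\mathrm{Sp}}\def\GamL{\Gamma\mathrm{L}}\def\Aut{\mathrm{Aut}}
\def\End{\mathrm{End}}\def\Hom{\mathrm{Hom}}\def\Tr{\mathrm{Tr}}
\def\tr{\mathrm{tr}}\def\gr{\mathrm{gr}}\def\F{\mathbb F}\def\Z{\mathbb Z}
\def\A{\mathfrak A}\def\eps{\varepsilon}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cF{\mathcal F}
\def\cH{\mathcal H}\def\cS{\mathcal S}\def\cT{\mathcal T}\def\cU{\mathcal U}

\begin{document}
\title{The finite groups of odd order with four automorphism orbits}
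\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite groups of odd order on which the automorphism group
has exactly four orbits. For odd order, this takes the classification of
$3$-orbit groups one step further and settles a problem raised by Glasby.
It also yields the list of holomorphs of odd degree and rank $4$.
\end{abstract}
\maketitle

\section{Introduction}

A finite group $N$ is a \emph{$k$-orbit group} if $\Aut(N)$ has exactly $k$
orbits on $N$. The $2$-orbit groups are the elementary abelian ones. Work on
$3$-orbit groups goes back to Higman~\cite{H63} and Dornhoff~\cite{D70}. The
$2$-groups among them were found in~\cite{BG,LZ0}, and the classification was
finished by Li and Zhu~\cite{LZ} and, independently, by Glasby~\cite{G}.

For $k\ge4$, most of what is known concerns groups that are not $p$-groups.
Laffey and MacHale~\cite{LM} described their structure for $k=4$, and
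Kato~\cite{K} has recently done so for $k=5$. Dornhoff~\cite{D73} studied
groups on which a \emph{solvable} group of automorphisms has four orbits.
Glasby~\cite{G} gave examples of $4$-orbit $p$-groups and suggested that a
classification might be feasible. We obtain one for all groups of odd order.
The central case is the following.

\begin{thm}\label{thm:special}
Let $N$ be a non-abelian special $p$-group of odd exponent $p$, and let
$V=N/Z(N)$. Then $N$ is a $4$-orbit group if and only if one of the following
holds.
\begin{enumerate}
\item $\Aut(N)$ is transitive on $V\setminus\{0\}$, and $N$ is in rows
$8$--$11$ of Table~$\ref{tab}$.
\item $\Aut(N)$ is reducible on $V$, and $N$ is in row $12$ or $13$.
\item $\Aut(N)$ is irreducible on $V$ but intransitive on $V\setminus\{0\}$,
and $N$ is in rows $14$--$16$.
\end{enumerate}
\end{thm}

Combined with an analysis of the other possible structures, this gives the
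main result.

\begin{thm}\label{thm:main}
The $4$-orbit groups of odd order are precisely the groups in
Table~$\ref{tab}$. Here $p$ and $s$ are distinct odd primes, $q$ is a power
of $p$, and $m,n\ge1$.
\end{thm}

\begin{table}[ht]\small
\caption{The $4$-orbit groups of odd order}\label{tab}
\begin{tabular}{rlll}\hline
&$N$&Conditions&Ref\\\hline
1&$\Z_p^m\times\Z_s^n$&&\ref{prop:nonp}\\
2&$\F_q{:}\Z_s$&$s\mid q-1$, $p$ has order $(s-1)/2$ modulo $s$&\ref{prop:nonp}\\
3&$\F_q{:}\Z_{s^2}$&$s^2\mid q-1$, $p$ is a primitive root modulo $s^2$&\ref{prop:nonp}\\
4&$\F_q^2{:}\Z_s$&as in row 2, with the action in Example~\ref{ex:frob}&\ref{prop:nonp}\\
5&$P{:}\Z_s$&$s\mid q-1$, $p$ is a primitive root modulo $s$, and&\ref{prop:nonp}\\
&&$P$ is $\Z_{p^2}^n$ (with $q=p^n$), $q_+^{1+2m}$ or $\cF(3,q)$&\\
6&$\Z_{p^3}^n$, $\Z_{p^2}^m\times\Z_p^n$&&\ref{prop:two}\\
7&$N_0\times\Z_p^n$&$N_0$ is a non-abelian $3$-orbit $p$-group&\ref{prop:two}\\
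8&$\cF(4,q)$, $\cF(5,q)$&&\ref{prop:trans}\\
9&$\cU(q)$&&\ref{prop:trans}\\
10&$A_p(n,\theta)$&$|\theta|\ge5$ is odd&\ref{prop:trans}\\
11&$\cH(\F_q,W)$&$o(W)=2$&\ref{prop:trans}\\
12&$\cS(q,W)$&$o(W)=1$, $W\ne\F_q$&\ref{prop:red}\\
13&$\cH(\F_q[\eps],W)$&$o(W)=1$, $\F_p[W]$ is not a field&\ref{prop:red}\\
14&$\cH(\F_q\times\F_q,W)$&as in row 13, and $\Gamma_W$ swaps the two factors&\ref{prop:irr}\\
15&$\cT(q)$&&\ref{prop:irr}\\
16&$\cC(q)$&&\ref{prop:irr}\\
17&$\cD(q)$&&\ref{prop:three}\\
18&$\cB(q,W)$&$p=3$, $o(W)=1$&\ref{prop:three}\\\hline
\end{tabular}
\end{table}

The groups are defined in Examples~\ref{ex:forms}, \ref{ex:heis}, \ref{ex:D},
\ref{ex:B} and~\ref{ex:frob}. In the table, $W$ is an $\F_p$-subspace
containing $1$ of the relevant ring $R$, which is $\F_q$, $\F_q\times\F_q$ or
$\F_q[\eps]$ with $\eps^2=0$. We put
\[\Gamma(R)=\{z\mapsto\delta z^\alpha:\delta\in R^\times,\ \alpha\in\Aut(R)\},\]
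so that $\Gamma(\F_q)=\GamL(1,q)$. The stabilizer of $W$ in $\Gamma(R)$ is
$\Gamma_W$, and $o(W)$ is the number of its orbits on $W\setminus\{0\}$.

Rows 11, 13 and 14 are thus described in the same manner as the last row of
\cite[Table~1]{LZ}. The subspaces needed in rows 7, 12 and 18 are given
explicitly in Lemma~\ref{lem:singer}. We do not decide when two subspaces
give isomorphic groups, and groups of even order are not treated. Several of
the families are familiar, and rows 1--5 refine~\cite{LM}. What is new is the
completeness of the list of $p$-groups.

\begin{corollary}
Let $N$ have odd order. The permutation group $N{:}\Aut(N)$ on $N$ has rank
$4$ exactly when $N$ appears in Table~$\ref{tab}$.
\end{corollary}

The proof depends on the classification of finite simple groups through the
theorems of Hering and Liebeck~\cite{L} and a theorem of Li, Liu, Yi and
Zhu~\cite{LLYZ}. It needs no new computer calculation.

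Section~2 sets up the correspondence with alternating maps. Section~3 deals
with transitive linear groups, and Section~4 finishes the proof of
Theorem~\ref{thm:special}. Groups of class $3$ occupy Section~5.
Theorem~\ref{thm:main} is proved in Section~6, which closes with examples.

\section{$4$-orbit groups and special $p$-groups}

Throughout, $p$ is an odd prime and $q=p^f$. Dimensions, modules and tensor
constructions are over $\F_p$ unless a subscript $q$ is shown, and $\Tr$ is
the trace to $\F_p$. A bar denotes the field automorphism of order $2$.

For a $G$-module $X$, let $G^X$ be the induced group and $o(X)$ the number of
orbits on $X^\#=X\setminus\{0\}$. Recall that $o(X^*)=o(X)$. We call $X$
\emph{transitive} if $o(X)=1$. A direct sum of two non-zero modules has
$o\ge3$.

For $n\ge3$, let $r_n$ be a primitive prime divisor of $p^n-1$, which exists
by Zsigmondy's theorem. Then $r_n\equiv1\pmod n$, non-trivial $r_n$-elements
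of $\GL(n,p)$ are irreducible, and $r_n\nmid|\GL(k,p)|$ for $k<n$.

\subsection{Special $p$-groups of exponent $p$}\

Let $\beta:V\times V\to M$ be alternating and bilinear, with zero radical and
with values spanning $M$. Let $N(\beta)$ be $V\times M$ with the product
$(v,z)(v',z')=(v+v',z+z'+\frac12\beta(v,v'))$. The following facts are in
\cite[Section~2]{LZ}. These groups are the non-abelian special groups of
exponent $p$. The group $G=\Aut(N(\beta))^V$ is the stabilizer in $\GL(V)$ of
the kernel of $\Lambda^2V\to M$. Finally,
\[N(\beta)\text{ has }1+o(V)+o(M)\text{ automorphism orbits.}\]
We write $K$ for the kernel of $G$ on $M$. It contains $-1$.

By Shult's theorem~\cite{S}, a non-abelian $p$-group has at least two
automorphism orbits of elements of order $p$. In particular, every
non-abelian $3$-orbit $p$-group has the form $N(\beta)$.

\begin{example}\label{ex:forms}
The following data define groups $N(\beta)$.
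\begin{enumerate}
\item $\cF(d,q)$: $V=\F_q^d$, $M=\Lambda_q^2V$ and $\beta(x,y)=x\wedge y$.
\item $\cU(q)$: $V=\F_{q^2}^2$, $M$ is the space of skew-Hermitian $2\times2$
matrices, and $\beta(x,y)=x^{\top}\bar y-y^{\top}\bar x$.
\item $A_p(n,\theta)$: $V=M=\F_{p^n}$ and $\beta(x,y)=xy^\theta-x^\theta y$,
where $\theta$ is a field automorphism of order greater than $2$. These are
the Suzuki $p$-groups of type A.
\item $\cS(q,W)$: $V=W\oplus\F_q$, $M=\F_q$ and $\beta((x,u),(y,v))=xv-yu$.
\item $\cT(q)$: $V=\F_{q^3}^2$, $M=\F_{q^3}$ and $\beta((x,u),(y,v))=x*v-y*u$.
Here $x*v=xv^q+x^qv$ is Albert's commutative twisted field product~\cite{A}.
\item $\cC(q)$: $V=\F_{q^2}\otimes_q\F_q^3$, $M=\Lambda_q^2\F_q^3$ and
$\beta(a\otimes y,b\otimes z)=(a\bar b+\bar ab)\,y\wedge z$.
\end{enumerate}
\end{example}

\subsection{Quotients of Heisenberg groups}\

\begin{example}\label{ex:heis}
Let $R$ be $\F_q$, $\F_q\times\F_q$ or $\F_q[\eps]$. Define $\tr:R\to\F_p$ by
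$a\mapsto\Tr(a)$, $(a,b)\mapsto\Tr(a+b)$ or $a+b\eps\mapsto\Tr(b)$,
respectively. For a subspace $W\ni1$, let $\cH(R,W)=N(\beta)$, where $V=R^2$,
$M=W^*$ and $\beta(x,y)(w)=\tr(w\det(x,y))$.

If $W=\F_{q_0}$ and $q=q_0^m$, then $\cH(\F_q,W)$ is the group
$(q_0)_+^{1+2m}$ of~\cite{LZ}.
\end{example}

We regard $M^*$ as a space of alternating forms on $V$. If $h_0\in M^*$ is
non-degenerate, define $T_h$ for $h\in M^*$ by $h(x,y)=h_0(T_hx,y)$. Let $\A$
be the algebra generated by the $T_h$. It does not depend on $h_0$, so $G$
normalizes it and $K$ centralizes it. For $\cH(R,W)$ we have $\A=\F_p[W]$.
Recognizing quotients of Heisenberg groups from such adjoint operators is an
idea of Lewis and Wilson~\cite{LW}.

\begin{lemma}\label{lem:field}
If $\A$ is a field, then $N(\beta)\cong\cH(\F_q,W)$ for some $q$ and $W$, and
$o(V)=1$. This holds whenever $K$ is irreducible on $V$.
\end{lemma}
\begin{proof}
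The elements of $\A$ are self-adjoint for $h_0$. Hence $h_0=\Tr\circ B$ for a
symplectic form $B$ on $V\cong\A^{2m}$. With $q=|\A|^m$, this form is
equivalent to $\Tr_{\F_q/\A}\circ\det$ on $\F_q^2$. Take $W=\{T_h\}$, and note
that $\SL(2,q)\le K$.

If $K$ is irreducible, each non-zero $h$ is non-degenerate, and $\A$ lies in
the field $\End_K(V)$.
\end{proof}

\begin{lemma}\label{lem:heis}
Let $N=\cH(R,W)$, where either $R=\F_q$ or $\F_p[W]$ is not a field. Then $G$
and $\Gamma_W$ induce the same group on $M^*=W$.

If $R=\F_q[\eps]$, the orbits of $G$ on $V^\#$ are $(\eps V)^\#$ and its
complement. If $R=\F_q\times\F_q$, then $o(V)\in\{2,3\}$, and $o(V)=2$ exactly
when $\Gamma_W$ swaps the factors.
\end{lemma}
\begin{proof}
The $R$-semilinear bijections of $V$ induce exactly $\Gamma(R)$ on the space
of forms $\tr(w\det)$, $w\in R$. So for the first claim it suffices to prove
that $G=KN_G(R)$. If $q=p$ then $R=\A$, and this is clear.

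Let $q>p$, and let $Q$ be a Sylow $r_{2f}$-subgroup of $\SL(2,R)\le K$. If
$R\ne\F_q[\eps]$, then $Q$ is a Sylow subgroup of $\GL(V)$. If $R=\F_q[\eps]$,
take $Q\le\SL(2,q)$. Here $\A$ contains some $c\eps\ne0$, so $G$ fixes
$\eps V$. This subspace is dual to $V/\eps V$ as a $K$-module, so the
$r_{2f}$-subgroups of $K$ are faithful on $V/\eps V$.

Thus $Q$ is always a Sylow subgroup of $K$, and $G=KN_G(Q)$. Now $N_G(Q)$
normalizes both $\{z\in\F_p[Q]:z^q=z\}$ and $\A$, and together these generate
$R$.

The remaining claims follow from the orbits of $\SL(2,R)$ on $V$. For
$R=\F_q\times\F_q$ we also use that $G$ permutes the two non-trivial
idempotents, which lie in $\A$.
\end{proof}

\begin{lemma}\label{lem:singer}
Let $1\in W\le\F_q$, and let $E$ be the subfield $\{a:aW\subseteq W\}$.
\begin{enumerate}
\item $\Gamma_W/E^\times$ is cyclic of order dividing $f$.
\item If $o(W)=1$ and $W\ne E$, then $\Gamma_W$ induces a cyclic group on $W$.
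\item $o(W)=1$ if and only if $W=\F_p[\gamma]\cdot1$, where
$\gamma\in\Gamma(\F_q)$ satisfies $\mu(\gamma)\cdot1=0$ for some primitive
polynomial $\mu$ over $\F_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because $\Gamma_W\cap\F_q^\times=E^\times$.

For (ii), let $H$ be the induced group and $k=\dim W$. If $k=2$, then
$E^\times=\F_p^\times$ is central. So $H$ is abelian and irreducible, hence
cyclic. If $k\ge3$, an element $g\in H$ of order $r_k$ centralizes $E$. Thus
$\langle g\rangle$ is a Sylow subgroup of the abelian normal subgroup
$\langle g\rangle\times E^\times$. It follows that
$[g,H]\le\langle g\rangle\cap E^\times=1$, and so $H\le\F_p[g]^\times$.

Hence $o(W)=1$ exactly when some $\gamma\in\Gamma_W$ induces a Singer cycle on
$W$, which is (iii).
\end{proof}

\section{Transitive linear groups}

We use Hering's theorem in the following form; see \cite[Appendix~1]{L}.

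\begin{theorem}[Hering]\label{thm:hering}
If $G\le\GL(n,p)$ is transitive on non-zero vectors, then one of the following
holds.
\begin{enumerate}[label={\rm(\alph*)}]
\item $G\le\GamL(1,p^n)$.
\item $L\unlhd G\le\GamL(a,q)$, where $q^a=p^n$, $a\ge2$, and $L$ is
$\SL(a,q)$ or $\Sp(a,q)$.
\item $n=2$, and $Q_8$ or $\SL(2,5)$ is normal in $G$.
\item $p^n=3^4$, $9\nmid|G|$, and $2^{1+4}_-$ or $\SL(2,5)$ is normal in $G$.
\item $p^n=3^6$ and $G=\SL(2,13)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:hering}
Let $G$ be as in Theorem~$\ref{thm:hering}$.
\begin{enumerate}
\item Normal subgroups act homogeneously, so the abelian ones are cyclic.
\item A quasisimple subnormal subgroup is the group $L$ in {\rm(b)}, or is
$\SL(2,5)$ or $\SL(2,13)$.
\item $-1\in G$, unless {\rm(b)} holds with $a$ odd.
\item If $G\le\GamL(3,q)$ and $q^3=p^n$, then $G\ge\SL(3,q)$, or
$G\le\Gamma(F)$ for a field $F\supset\F_q$ of order $q^3$.
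\item Let $n\ge3$. Normal $r_n'$-subgroups have order prime to $p$, and in case
{\rm(b)} they lie in $\F_q^\times$. Outside case {\rm(b)}, the Sylow
$p$-subgroups are cyclic.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) is Clifford's theorem, and (ii) and (v) are read from the list. In
case (a) with $n\ge3$, one uses that a subgroup of order $r_n$ is normal and
generates the field $\F_{p^n}$.

For (iii), $G\cap\GL(1,p^n)$ has even order in (a), because $(p^n-1)_2>n_2$.
In (c), $p+1$ divides $|G\cap\SL(2,p)|$. The other cases are clear.

For (iv), an element of order $r_n$ is $\F_q$-linear, which settles (a).
Otherwise $G^{(\infty)}\le\SL(3,q)$ does not contain $-1$. So it is
$\SL(a,q_0)$ with $a$ odd and $q_0^a=q^3$, and its order forces $a=3$.
\end{proof}

Let $V=\F_q^a$. For $\sigma\in\Aut(\F_q)$, let $B_\sigma$ be the span of the
matrices $x^\top y^\sigma-y^\top x^\sigma$. It consists of all alternating,
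all skew-Hermitian or all $a\times a$ matrices, according as $|\sigma|=1$,
$|\sigma|=2$ or $|\sigma|>2$. As in \cite[Section~3]{LZ}, there is a
decomposition of $\GamL(a,q)$-modules
\begin{equation}\label{eq:dec}
\Lambda^2V=\bigoplus_{\{\sigma,\sigma^{-1}\}}B_\sigma.
\end{equation}

\begin{lemma}\label{lem:mod}\
\begin{enumerate}
\item Let $F=\F_{p^n}$ and $G\le\Gamma(F)$. A transitive quotient of
$\Lambda^2F$ is an image of some $B_\sigma$ and has dimension less than $n$.
\item Let each of $X,Y,Z$ be the natural module for $\SL(a,q)$ or its dual,
where $a\ge3$. If $Z$ is a composition factor of $X\otimes Y$, then $a=3$,
$X\cong Y$ and $Z\cong\Lambda_q^2X\cong X^*\not\cong X$. The homomorphisms
$X\otimes X\to Z$ are then the $\F_q$-multiples of $\wedge$.
\item A transitive module $X$ is not a composition factor of $\Lambda^2X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $x\mapsto\lambda x^\alpha$ acts on $B_\sigma\subseteq F$ as
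$z\mapsto\lambda^{1+\sigma}z^\alpha$. This preserves the set of squares, which
gives (i).

Over $\overline{\F}_p$, the module $X\otimes Y$ is the sum of the modules
$X^\sigma\otimes Y^\tau$. For $\sigma\ne\tau$ these are irreducible, by
Steinberg's tensor product theorem~\cite{St}. For $\sigma=\tau$ the
composition factors have dimensions $a(a\pm1)/2$ if $X\cong Y$, and $1$,
$a^2-1$ or $a^2-2$ otherwise. Those of $Z$ have dimension $a$, and (ii)
follows.

Since $-1$ is trivial on $\Lambda^2X$, part (iii) follows from (ii) and
Corollary~\ref{cor:hering}(iii).
\end{proof}

We shall twice use the fact that a linear space of bilinear forms of rank at
most $1$ has a hyperplane in its common left kernel or in its common right
kernel.

\begin{lemma}\label{lem:tri}
Let $X,Y,Z$ be transitive $G$-modules with a non-zero invariant trilinear form
$\tau$, and let $n=\dim X\ge\dim Y\ge\dim Z$.
\begin{enumerate}
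\item $\dim Y=n$.
\item Suppose that $n\le2$, or that some $r_n$-element $g$ is trivial on $Z$
but not on $X$. One of these holds if $\dim Z<n$. Then we may identify
$X=Y=F=\F_{p^n}$ and $Z=W\le F$, with $1\in W$, so that $\tau=\Tr(xyw)$. If
$n\ge3$, then $g$ acts on $X$ and $Y$ as scalars $\lambda$ and $\lambda^{-1}$.
\item Whenever $\tau$ has this form, $G$ acts on $W$ by elements of
$\Gamma_W$. If $W=F$, each element of $G$ is semilinear on all three modules,
with the same field automorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Each module embeds in the dual of the tensor product of the other two. This
gives (i), by dimension if $n\le2$, and by considering an $r_n$-element if
$n\ge3$.

View $Z$ as a subspace of $\Hom(X,Y^*)$ whose non-zero members have equal
rank. If $n=2$, this rank is not $1$, since $X$ and $Y$ are irreducible. So
for $n\le2$ we may take one member to be the identity, and $Z$ is then a
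field. For $n\ge3$, we have $Z\le\Hom_{\langle g\rangle}(X,Y^*)$, which is
one-dimensional over $F=\F_p[g]\le\End(X)$. This proves (ii).

An element acting as $g_1$ on $X$ and as $g_2$ on $Y^*$ maps $w$ to
$\delta g_1wg_1^{-1}$, where $\delta=g_2g_1^{-1}\in W$. So $g_1$ normalizes the
field $\F_p[W]$, and (iii) follows.
\end{proof}

The first part of the next result is known~\cite{G,LZ}. It comes out of the
same argument as the second.

\begin{proposition}\label{prop:trans}
Let $N=N(\beta)$.
\begin{enumerate}
\item $o(V)=o(M)=1$ if and only if $N$ is $\cF(3,q)$, or $\cH(\F_q,W)$ with
$o(W)=1$.
\item $o(V)=1$ and $o(M)=2$ if and only if $N$ is in rows $8$--$11$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $o(V)=1$, $o(M)\le2$ and $n=\dim V$. By Lemmas~\ref{lem:field}
and~\ref{lem:heis}, we may assume that $K$ is reducible. In particular
$n\ge3$. We go through Theorem~\ref{thm:hering}.

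\textbf{Case (a).} Let $V=F$ and $C=G\cap F^\times$. Then $u=|F^\times:C|$
divides $n$, and $C$ contains an element $g$ of order $r_n$. We have
$M=C_M(g)\oplus[M,g]$ and $g\notin K$, so $M=[M,g]$. Now $g$ is trivial on
$B_\sigma$ if $|\sigma|=2$, and irreducible on it if $|\sigma|>2$. Hence $M$ is
semisimple, and so $M\cong B_\sigma$ for some $|\sigma|>2$.

The squares and the $(1+\sigma)$-th powers in $B_\sigma^\#$ form invariant
sets. So these sets coincide, $o(M)=2$, and $|\sigma|$ is odd.

Suppose that also $M\cong B_\tau$ with $\tau\ne\sigma^{\pm1}$. Then $|\tau|$ is
odd too, so the odd part of $n$ is at least $5$. An isomorphism
$B_\sigma\to B_\tau$ is semilinear, because $g$ is irreducible on both. It
therefore gives a congruence
\[p^i+p^j\equiv p^k+p^l\pmod{|C|},\]
where $\{i,j\}$ and $\{k,l\}$ are distinct $2$-subsets of $\Z/n\Z$. After
multiplying by a power of $p$, we may take all four exponents in
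$[0,n-\lceil n/4\rceil]$. The two sides are different integers, so
$|C|\le\frac43p^{n-\lceil n/4\rceil}-2$. Therefore $p^{\lceil n/4\rceil}<4u/3$.
This forces $p=3$ and $n=u=7$, but $7\nmid3^7-1$.

So $M$ is the projection of \eqref{eq:dec} onto $B_\sigma$, and
$N\cong A_p(n,\sigma)$. If $|\sigma|=3$, this group is $\cF(3,p^{n/3})$, which
is not in case (a). Thus $|\sigma|\ge5$.

\textbf{Case (b).} By Steinberg's theorem, each $B_\sigma$ with $\sigma\ne1$ is
irreducible under $L$, and distinct summands of \eqref{eq:dec} share no
composition factor. So $\beta$ factors through a single $B_\sigma$.

Let $\sigma\ne1$, so that $M=B_\sigma$. The rank of a matrix is invariant and
takes all values from $1$ to $a$. If $|\sigma|>2$, the matrices
$x^\top y^\sigma$ of rank $1$ split further, according as $y\in\F_qx$ or not.
Hence $a=|\sigma|=2$, $o(M)=2$ and $N\cong\cU(\sqrt q)$.

Let $\sigma=1$. If $L=\SL(a,q)$ with $a\ge3$, then $B_1$ is irreducible. So
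$N\cong\cF(a,q)$ and $o(M)=\lfloor a/2\rfloor$.

It remains to exclude $L=\Sp(a,q)$ with $\sigma=1$. As $L$ is perfect and
$L\not\le K$, the module $M$ has a non-trivial $L$-composition factor. Thus
$a\ge4$. The only such factor of $B_1$ is the space of self-adjoint operators
of trace zero, modulo any scalars it contains. Here $G$ acts by conjugation
and scaling. Consider the operators $A\oplus A^\top\oplus0$, where $A\ne0$ is a
$2\times2$ matrix of trace zero which is nilpotent, diagonal or irreducible.
They lie in three different orbits, a contradiction.

\textbf{Cases (d) and (e).} In (d), an element of order $5$ of $G$ lies in a
subgroup $\SL(2,9)$ of $\GL(V)$. In the corresponding decomposition
$B_1\oplus B_\sigma$, the group $\SL(2,9)$ is trivial on $B_1$, and the element
is irreducible on $B_\sigma$. So the kernel of $\Lambda^2V\to M$ is
$\SL(2,9)$-invariant, contrary to $9\nmid|G|$.

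In (e), $|M|\le1+2|\PSL(2,13)|<3^7$. Non-trivial modules for $\PSL(2,13)$ in
characteristic $3$ have dimension at least $7$ by~\cite{JLPW}. So $K=G$, a
contradiction.

\textbf{The converse.} Lemma~\ref{lem:heis} deals with $\cH(\F_q,W)$, and
$\GL(3,q)$ shows that $\cF(3,q)$ has three orbits. In rows 8--10, the groups
$\GL(d,q)$, $\GL(2,q^2)$ and $\F_{p^n}^\times$ give $o(V)=1$ and $o(M)\le2$.

None of the groups in rows 8--10 is in (i). Indeed, $|M|>|V|$ in row 8. In rows
9 and 10 we have $|M|=|V|$, and for $x\ne0$ the space
$x^\perp=\{y:\beta(x,y)=0\}$ has order $|V|^{1/4}$ or $|V|^{1/|\theta|}$. In
$\cF(3,q)$ it has order $|V|^{1/3}$.
\end{proof}

\section{Special $p$-groups with $o(V)=2$}

\subsection{$V$ is reducible}\label{sec:red}\

We work in a setting that will also cover exponent $p^2$. Let $G\le\GL(V)$
have the two orbits $V_1^\#$ and $V\setminus V_1$ on $V^\#$, where $V_1$ is a
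subspace, and put $V_0=V/V_1$. Let $M$ be a transitive $G$-module. Let
$\beta:V\times V\to M$ be alternating and equivariant, with
$\beta(V,V_1)\ne0$.

The main theorem of~\cite{LLYZ} states that a finite imprimitive affine group
$V{:}G$ of rank $3$ and characteristic $p$ with $O_p(G)=1$ has the form
$2^4{:}\GL(3,2)$. As $p$ is odd, $P=O_p(G)$ is non-trivial.

\begin{lemma}\label{lem:red}
We have $\beta(V_1,V_1)=0$, so $\beta$ induces a product
$\circ:V_0\times V_1\to M$. Moreover, $n=\dim V_1$ equals
$\max(\dim V_0,\dim M)$.

If all three dimensions are equal, we may identify $V_0=V_1=M=\F_{p^n}$ so
that $x\circ v=xv$. Each element of $G$ then acts on the three modules as
\begin{equation}\label{eq:aut}
x\mapsto\lambda x^\alpha,\qquad v\mapsto\mu v^\alpha,\qquad
z\mapsto\lambda\mu z^\alpha.
\end{equation}
\end{lemma}
\begin{proof}
The group $P$ is trivial on $V_0$, $V_1$ and $M$. Writing its elements as
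$1+\varphi$, we view it as a subspace of $\Hom(V_0,V_1)$. The images of the
maps $\varphi$ span $V_1$, and $\beta(x+\varphi x,v)=\beta(x,v)$ for
$v\in V_1$. So $\beta(V_1,V_1)=0$, and invariance under $P$ becomes
\begin{equation}\label{eq:sym}
x\circ\varphi y=y\circ\varphi x\qquad(x,y\in V_0,\ \varphi\in P).
\end{equation}

Apply Lemma~\ref{lem:tri} to $V_0$, $V_1$ and $M^*$. If $\dim V_1$ were not
maximal, then $\circ$ would be multiplication, with $V_1<F=V_0=M$. By
\eqref{eq:sym}, $\varphi y=y\varphi(1)$ for all $y\in F$, and so $P=0$. This
proves the claim about $n$.

Now let the dimensions be equal. By Lemma~\ref{lem:tri}, we may assume that
$n\ge3$ and that no non-trivial $r_n$-element is trivial on any of the three
modules.

\textbf{Step 1: $G/P$ has cyclic Sylow $p$-subgroups.} The kernel of $G/P$ on
either $V_i$ is a normal $r_n'$-subgroup of $G^{V_{1-i}}$. By
Corollary~\ref{cor:hering}(v), we are done unless both groups $G^{V_i}$ are of
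type (b).

In that case $L=(G/P)^{(\infty)}$ is quasisimple with $O_p(L)=1$, and it is
non-trivial on $M$. By Corollary~\ref{cor:hering}(ii), $L$ is $\SL(a,q)$ or
$\Sp(a,q)$, and each of the three modules is natural or dual to it. If $a$ is
even, the central involution negates all three, which is absurd. So $a=3$ and
$x\circ v=x\wedge v$, by Lemma~\ref{lem:mod}(ii).

Now \eqref{eq:sym} gives $x\wedge y\wedge\varphi y=0$ for all $x$ and $y$. So
$\varphi y=c_yy$ with $c_y\in\F_q$, and $c_x=-c_y$ for independent $x,y$.
Three independent vectors give $\varphi=0$, a contradiction.

\textbf{Step 2: for $x\in V_0^\#$, the space $Px$ has codimension $c\le1$ in
$V_1$.} A Sylow $p$-subgroup of $G_x/P$ is transitive on the $c$-dimensional
affine space $(x+V_1)/Px$. It is cyclic, and $p$-elements of $\GL(c+1,p)$ have
order less than $p(c+1)$. So $p^c<p(c+1)$, whence $c\le1$.

\textbf{Step 3: $\circ$ has no zero divisors.} Otherwise some $h\in(M^*)^\#$
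kills $x\circ V_1$ for some $x\ne0$. By \eqref{eq:sym}, $h$ kills
$V_0\circ Px$, so the form $h(y\circ v)$ has rank $1$. By transitivity, all
non-zero members of $M^*$ give forms of rank $1$. This contradicts the
irreducibility of $V_0$ or of $V_1$.

\textbf{Step 4.} We use the middle nucleus, as in the theory of semifields.
Let $E$ be the ring of all $\eta\in\End(V_0)$ for which there is an
$\eta'\in\End(V_1)$ with $\eta x\circ v=x\circ\eta'v$ identically. By Step 3,
non-zero elements of $E$ are invertible, so $E$ is a field. Non-zero elements
of $P$ are invertible too, by \eqref{eq:sym}.

Fix $0\ne\psi\in P$. For $\varphi\in P$ we have
\[\psi^{-1}\varphi x\circ\psi y=y\circ\varphi x=x\circ\varphi y,\]
so $\psi^{-1}P\subseteq E$. Thus $\dim E\ge n-1>n/2$, and $|E|=p^n$. Hence
$\circ$ is the multiplication of $E$, and Lemma~\ref{lem:tri}(iii)
gives~\eqref{eq:aut}.
\end{proof}

\begin{corollary}\label{cor:red}
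In this setting, $M\not\cong V_0$.
\end{corollary}
\begin{proof}
Otherwise all three dimensions are equal. Comparing determinants on $V_0$ and
$M$ in \eqref{eq:aut} shows that $\mu$ always has norm $1$ over $\F_p$. But
$\mu$ takes every non-zero value, since $V_1$ is transitive.
\end{proof}

\begin{proposition}\label{prop:red}
The group $N=N(\beta)$ has $o(V)=2$, $o(M)=1$ and $V$ reducible if and only if
it is in row $12$ or $13$.
\end{proposition}
\begin{proof}
Row 13 has these properties by Lemma~\ref{lem:heis}. For $\cS(q,W)$, the group
$G$ contains the maps $(x,u)\mapsto(\lambda x^\alpha,\mu u^\alpha+cx^\alpha)$
with $\lambda W^\alpha=W$ and $\mu\ne0$. These have two orbits on $V^\#$ and
one on $M^\#$. The two orbits are not fused, as $|\beta(v,V)|$ is $|W|$ on one
and $q$ on the other.

For the converse, Lemma~\ref{lem:red} leaves three cases. Put $F=\F_{p^n}$.

\textbf{Case 1: $\dim V_0<n$.} By Lemma~\ref{lem:tri}, $V_1=M=F$, $V_0=W$ with
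$o(W)=1$, and $\circ$ is multiplication. If $n=2$, every complement to $V_1$ is
totally isotropic. If $n\ge3$ and $g$ has order $r_n$, then $C_V(g)$ is a
complement, and it is totally isotropic because $C_M(g)=0$. So
$N\cong\cS(p^n,W)$.

\textbf{Case 2: $\dim V_0=\dim M=n$.} On a complement to $V_1$, the map $\beta$
has a unique expression
\[\beta(x,y)=\sum_{0\le i<j<n}c_{ij}\bigl(x^{p^i}y^{p^j}-x^{p^j}y^{p^i}\bigr).\]
A change of complement alters the $c_{0j}$ arbitrarily and fixes the other
coefficients. Since $N\not\cong\cH(F,F)$, some $c_{ij}$ with $i\ge1$ is
non-zero. Rescale $V_1$ and $M$ so that it equals $1$. Comparing this
coefficient under \eqref{eq:aut} gives $\lambda\mu=\lambda^{p^i+p^j}$. So $G$
preserves the squares in $M$, a contradiction.

\textbf{Case 3: $\dim M<n$.} By Lemma~\ref{lem:field}, $\dim M\ge2$, so
$n\ge3$. Take $g\in K$ and $W=M^*$ as in Lemma~\ref{lem:tri}(ii), and choose a
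$g$-invariant complement to $V_1$. Then $V=F\oplus F$, and the members of $M^*$
are
\[h_w((x,u),(y,v))=\Tr(w(xv-yu))+b_w(x,y)\qquad(w\in W),\]
where $b_w$ is alternating and $g$-invariant.

The form $h_1$ is non-degenerate, and $T_{h_w}$ acts as $w$ on both $V_0$ and
$V_1$. As $\A$ is not a field, the kernel $J$ of the resulting map $\A\to F$ is
non-zero. It lies in $\Hom_{\langle g\rangle}(V_0,V_1)$. Since $g$ acts as
$(\lambda,\lambda^{-1})$, it follows that $n$ is even and that the members of
$J$ have the form $x\mapsto c\bar x$. Let $F_0$ be the subfield of index $2$.

Suppose that $W\not\subseteq F_0$. Consider the quadratic forms on $V_0$ given
by
\[x\mapsto h_w(jx,x)=-\Tr(wc\,x\bar x)\qquad(w\in W,\ j\in J).\]
Their span $\Phi$ is $G$-invariant and is centralized by $K$. It is non-zero,
because for $c\ne0$ and $w\notin F_0$ the elements $c$ and $wc$ cannot both have
trace $0$ to $F_0$.

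Evaluation $V_0\to\Phi^*$ is equivariant, and it equals
$x\mapsto\ell(x\bar x)$ for a linear map $\ell\ne0$ on $F_0$. Since $V_0$ is
transitive, $\ell$ is injective. So $G/K$ has an orbit of length $p^{n/2}-1$.
By Lemmas~\ref{lem:tri}(iii) and~\ref{lem:singer}(i),
\[p^{n/2}-1\ \text{ divides }\ |G/K|,\quad\text{which divides }\ (p^e-1)n,\]
where $\F_{p^e}=\{a:aW\subseteq W\}$. Here $e<n/2$, since $W\ne F_0,F$.

If $n\ge6$, the prime $r_{n/2}$ gives a contradiction. If $n=4$, then $p=3$ and
$|G/K|=8$, so $\dim W=2$ and $\A$ is commutative. Then $wc=c\bar w$ for all
$w\in W$, again a contradiction.

Thus $W\subseteq F_0$. Choose $i\ne0$ with $\bar i=-i$. Then
$B(x,y)=i(x\bar y-\bar xy)$ is a determinant form on $F\cong F_0^2$. Invariance
under $g$ gives $b_w=\Tr_{F_0/\F_p}(e_wB)$ with $e_w\in F_0$. Extending $B$ to
$F_0[\eps]$, we get
\[h_w((x,i\bar u),(y,i\bar v))=\tr\bigl((w+e_w\eps)B(x+\eps u,y+\eps v)\bigr).\]
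After absorbing the unit $1+e_1\eps$ into $B$, this says that
$N\cong\cH(F_0[\eps],W')$ for some $W'$. Lemmas~\ref{lem:field}
and~\ref{lem:heis} give the conditions of row 13.
\end{proof}

\subsection{$V$ is irreducible}\

We need the following consequence of Liebeck's theorem~\cite{L}; see also
\cite[Theorem~3.1]{BDFP}.

\begin{theorem}[Liebeck]\label{thm:liebeck}
Let $G\le\GL(V)$ be irreducible with $o(V)=2$, where $p$ is odd and
$d=\dim V\ge5$. Then one of the following holds.
\begin{enumerate}[label={\rm(\alph*)}]
\item $G\le\GamL(1,p^d)$.
\item $G$ preserves a decomposition $V=V_1\oplus V_2$.
\item $G$ preserves, semilinearly, a decomposition $V=X\otimes_qY$ with
$X=\F_q^2$, $Y=\F_q^m$ and $m\ge2$. If $m=2$, the factors may be swapped. If
$m\ge4$, the group induced on the points of $Y$ contains $\PSL(m,q)$.
\item $p^d=3^8$, and $G$ has an irreducible extraspecial normal subgroup of
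order $2^7$.
\item $G$ has an irreducible quasisimple normal subgroup $L$. Either
$L=\SL(5,q)$ and $V=\Lambda_q^2\F_q^5$; or $L$ is $\mathrm{SU}(a,q)$ or
$\Omega^\pm(2a,q)$ with $a\ge3$, or $\Omega^-(4,q)$; or $L/Z(L)$ is
$\Omega(7,q)$, $\mathrm P\Omega^+(10,q)$, $M_{11}$, $\PSL(3,4)$, $G_2(4)$,
$\mathrm{Suz}$ or $J_2$.
\end{enumerate}
\end{theorem}

We have placed in (c) Liebeck's classes (A3)--(A5), the normalizers of
$\mathrm{SU}(2,q)$ and $\Omega^+(4,q)$, and the extraspecial case of degree
$3^6$. The normalizers of $\Omega^\pm(2,q)$ fall under (a) or (b).

We also use Dickson's theorem \cite[II.8.27]{Hu}. An irreducible subgroup of
$\SL(2,q)$ of order divisible by $p$ is $\SL(2,q_0)$ or $\SL(2,q_0).2$ for a
subfield $\F_{q_0}$, or is $\SL(2,5)$ with $p=3$. If $p=3$, the $3'$-subgroups
of $\mathrm{PGL}(2,q)$ are cyclic or dihedral.

\begin{lemma}\label{lem:tensor}
Let $N=N(\beta)$ have $o(V)=2$, $o(M)=1$ and $\dim V\ge5$. If
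Theorem~$\ref{thm:liebeck}${\rm(c)} holds, then $N$ is $\cT(q)$ or $\cC(q)$.
\end{lemma}
\begin{proof}
The orbits on $V^\#$ are the tensors of rank $1$ and of rank $2$. Their lengths
are $(q+1)(q^m-1)$ and $q(q^m-1)(q^{m-1}-1)$. We regard $\GL(X)$ and $\GL(Y)$,
taken over $\F_q$, as subgroups of $\GL(V)$.

Suppose that $S\le K\cap\GL(X)$ has $\End_S(X)=\F_q$ and fixes a non-degenerate
$\F_q$-bilinear form $b$ on $X$. The $S$-invariant bilinear forms on $V$ then
form a space of dimension $m^2f$. Consequently
\begin{equation}\label{eq:ten}
\beta(x\otimes y,x'\otimes z)=\ell\bigl(b(x,x')\,y\otimes z\bigr)
\end{equation}
for some additive map $\ell:Y\otimes_qY\to M$. If $b=\det$, we obtain:
\begin{itemize}
\item[$(*)$] $\SL(X)\le K$, and $M$ is a quotient of $S_q^2Y$ through
\eqref{eq:ten}.
\end{itemize}
In particular, $(*)$ holds if $G$ has a subnormal subgroup $S\le\SL(X)$ which
is $\SL(2,q)$ with $q>3$, or $\SL(2,5)$ with $q=9$. Indeed $-1\in K$, so
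$S\le K$ by Corollary~\ref{cor:hering}(ii).

\textbf{Case 1: $m=2$.} Here $f\ge2$. The first orbit length shows that $G$
contains a Sylow $r_{2f}$-subgroup $Q_1\times Q_2$ of $\SL(X)\circ\SL(Y)$. As
$q>f$, the second shows that $G$ contains a unipotent element $u_1\otimes u_2$
with, say, $u_1\ne1$.

By Dickson's theorem, $\langle Q_1,u_1\rangle$ is $\SL(2,q)$, or is $\SL(2,5)$
with $q=9$. It is generated by the $\langle u_1\rangle$-conjugates of $Q_1$, so
it lies in $G$. Then the subnormal subgroup $G\cap\SL(X)$ is also one of these
two groups, and $(*)$ holds.

Identify $Y$ with $\F_p[Q_2]=\F_{q^2}$. The linear functionals on $S_q^2Y$ are
\[yz\mapsto\Tr(y(cz+c'\bar z))\qquad(c\in\F_{q^2},\ c'\in\F_q),\]
and $Q_2$ acts irreducibly on $c$ and trivially on $c'$. Since $\SL(X)Q_2$ is
irreducible on $V$, Lemma~\ref{lem:field} gives $Q_2\not\le K$. So $M^*$
contains all pairs $(c,0)$.

The pair $(1,0)$ gives a non-degenerate form on $V$, whereas $(c',c')$ gives a
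degenerate one. Hence $M^*$ consists of the pairs $(c,0)$ alone. Then
$N\cong\cH(\F_{q^2},\F_{q^2})$, contrary to $o(V)=2$.

\textbf{Case 2: $m\ge3$, and $G$ induces at least $\PSL(m,q)$ on the points of
$Y$.} This group is not a section of $\GamL(2,q)$, so $\SL(Y)\unlhd G$. It
fixes no non-zero bilinear form on $V$, so it is non-trivial on $M$. By
Corollary~\ref{cor:hering}(ii) and Lemma~\ref{lem:mod}(ii), we have $m=3$ and
\[\beta(x\otimes y,x'\otimes z)=b(x,x')\,y\wedge z\]
for a symmetric $\F_q$-bilinear form $b\ne0$. As $G$ is transitive on the
subspaces $x\otimes Y$, the form $b$ is anisotropic. So $N\cong\cC(q)$.

\textbf{Case 3.} By Corollary~\ref{cor:hering}(iv), it remains to treat
$Y=F=\F_{q^3}$, where $G_1=G\cap(\GL(X)\circ F^\times)$ is normal in $G$ of
index dividing $3f$.

If $q>3$, then $q>(3f)_p$, so $G$ contains a transvection of $X$. By
transitivity it contains one at each of the $q+1$ points of $X$. Dickson's
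theorem then gives $(*)$.

If $q=3$, then $G\le\GL(2,3)\times(13{:}3)$ and $624$ divides $|G|$. So $G$
contains a Sylow $2$-subgroup $D$ of $\GL(2,3)$ and an element of order $13$.
The latter has no fixed points on $V\otimes V$, and $|M|-1$ divides $|G|$, so
$|M|=27$. Hence $D$ acts on $M$ by $\pm1$, and $K$ contains one of its maximal
subgroups $\Z_8$, $D_8$ and $Q_8$. The first fixes no non-zero bilinear form on
$V$. By \eqref{eq:ten}, the second gives $N\cong\cC(3)$, and the third gives
$(*)$.

So assume $(*)$. The map $yz\mapsto(yz,y*z)$ splits $S_q^2Y$ into two
$G$-invariant copies of $F$. An element $h\otimes\lambda\in G_1$ acts on them
as $\lambda^2\det h$ and $\lambda^{1+q}\det h$. An element of order $r_{3f}$ is
irreducible on both. We claim that the two summands are not isomorphic.

Let $c$ be the order of the image of $G_1$ in $F^\times/\F_q^\times$. Then
$r_{3f}\mid c$, and $(q^2+q+1)/c$ divides $3f$. An isomorphism would be
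semilinear, so $2p^i\equiv1+q\equiv-q^2\pmod c$ for some $i$. Hence, for some
$j$ with $|j|\le f/2$, the residue $-2p^j$ is $1$, $q$ or $q^2$. With
$k=p^{|j|}$, it follows that $c$ divides one of
\[2k+1,\quad k+2,\quad 4k^2-2k+1,\quad k^2-2k+4.\]
So $c<4q$, and $c\le3$ if $f=1$. The latter contradicts $r_3\mid c$. If
$f\ge2$, then $c>q^2/(3f)\ge4q$ for $p\ge5$. For $p=3$ we have
$3\nmid q^2+q+1$, so $c>q^2/f\ge4q$. This proves the claim.

Therefore $\ell$ is the projection onto one of the summands. The first gives
$\cH(F,F)$, which has $o(V)=1$. The second gives $\cT(q)$.
\end{proof}

\begin{proposition}\label{prop:irr}
The group $N=N(\beta)$ has $o(V)=2$, $o(M)=1$ and $V$ irreducible if and only
if it is in rows $14$--$16$.
\end{proposition}
\begin{proof}
Row 14 has these properties by Lemma~\ref{lem:heis}. For $\cT(q)$ and $\cC(q)$,
the group $G$ contains $\GL(2,q)\circ\F_{q^3}^\times$ and
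$\F_{q^2}^\times\circ\GL(3,q)$, respectively. These subgroups are irreducible,
with two orbits on $V^\#$ and one on $M^\#$.

In $\cC(q)$, the number $|\beta(v,V)|$ takes the values $q^2$ and $q^3$, so
$o(V)=2$. If $o(V)=1$ for $\cT(q)$, then $\A$ is a field of order $q^3$, by
Proposition~\ref{prop:trans}(i). It commutes with $\SL(2,q)\le K$ and with the
scalars of order $r_{3f}$, so it is the field of scalars $\F_{q^3}$. Then
$(ax)*v=x*(av)$ identically, which is false.

Conversely, let $N$ have the stated properties. Then $K$ is reducible by
Lemma~\ref{lem:field}, and all non-zero forms in $M^*$ have the same rank. Let
$d=\dim V$, and note that $d>2$. If $d=3$, then $\Lambda^2V$ is irreducible, so
$N=\cF(3,p)$ and $o(V)=1$.

Let $d=4$. If the forms are non-degenerate, the Pfaffian is anisotropic on
$M^*$, so $\dim M\le2$. As $T_h$ satisfies its Pfaffian polynomial, $\A$ is a
field, a contradiction. If the forms are degenerate, their radicals are
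$2$-spaces which meet pairwise. Their intersection or their sum is then a
proper non-zero submodule.

Thus $d\ge5$, and we go through Theorem~\ref{thm:liebeck}. Case (c) is
Lemma~\ref{lem:tensor}.

\textbf{Case (a).} Let $V=F$, $C=G\cap F^\times$ and $u=|F^\times:C|$. Then
$u\le2d$, and $\dim M<d$ by Lemma~\ref{lem:mod}(i). As $K$ is reducible, no
primitive prime divisor of $p^d-1$ divides $|C|$.

By Feit's theorem~\cite{F}, unless $p^d$ is $3^6$ or $5^6$, some such prime $r$
has $(p^d-1)_r>d+1$. This $r$-part is then greater than $2d$, which is
impossible. In the two exceptions, $u=7$.

If $p=5$, then $|C|=2232$, and $C$ acts on $M$ by multiplications from a proper
subfield of $F$. So $K$ contains the subgroup of order $93$ or $18$ of $C$, and
both are irreducible. If $p=3$, then $C=\F_9^\times\F_{27}^\times$. The group
$G$ is an intransitive affine group on $F^\times/C\cong\Z_7$, so it fixes a
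coset. After rescaling, $G$ preserves $F=\F_9\otimes\F_{27}$, and (c) holds.

\textbf{Case (b).} Let $n=d/2$, and let $G_0$ be the stabilizer of $V_1$. Its
orbits on $M^\#$ have length at least $|M^\#|/2$, so it is irreducible on $M$.
One orbit of $G$ has length $(p^n-1)^2$. Hence $G_0$ contains a Sylow
$r_n$-subgroup $Q_1\times Q_2$ of $\GL(V_1)\times\GL(V_2)$.

Suppose that the $V_i$ are not totally isotropic. Then each $\beta(V_i,V_i)$
spans $M$. So $Q_1Q_2\le K$, and therefore $\beta(V_1,V_2)=0$. Applying
Lemma~\ref{lem:field} to each $V_i$ gives $N\cong\cH(\F_q\times\F_q,W)$. By
Lemmas~\ref{lem:field} and~\ref{lem:heis}, this group is in row 14.

Suppose instead that the $V_i$ are totally isotropic. Identify each $V_i$ with
$F=\F_p[Q_i]$. The maps $x\otimes y\mapsto xy^\sigma$ split $V_1\otimes V_2$
into pairwise non-isomorphic irreducible $Q_1Q_2$-modules. So $M^*$ consists of
all pairings $\Tr(\sum_{\sigma\in\Sigma}c_\sigma xy^\sigma)$, for some set
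$\Sigma$ of field automorphisms. Now $\Tr(xy^\sigma)$ is non-degenerate, while
$\Tr(x(y^\sigma-y^\tau))$ is degenerate. So $|\Sigma|=1$ and $N\cong\cH(F,F)$,
a contradiction.

\textbf{Case (d).} Let $S$ be the extraspecial subgroup. Then $S^M$ is
elementary abelian, so $|S:S\cap K|\le2$ by Corollary~\ref{cor:hering}(i). Now
$S$ is absolutely irreducible and $S\cap K$ is reducible. So $S\cap K$ has two
non-isomorphic constituents on $V$, and (b) holds.

\textbf{Case (e).} As $L\not\le K$, the quotient $L^M$ appears in
Corollary~\ref{cor:hering}(ii). The groups $\Omega^-(4,q)$ and $\Omega^+(6,q)$
are proper quotients of $\SL(2,q^2)$ and $\SL(4,q)$. So only $L=\SL(5,q)$ is
possible, with $M$ natural or dual.

For any basis $e_1,\dots,e_5$, the vector $\beta(e_1\wedge e_2,e_3\wedge e_4)$
is fixed by $\SL(2,q)\times\SL(2,q)$. Hence it is fixed by the permutation
$(13)(24)$, which also negates it. So it is zero. With $e_1$ and $e_2$ fixed,
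the vectors $e_3\wedge e_4$ span $V$. Thus $\beta$ has a non-zero radical, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:special}$]
The group $N(\beta)$ has four orbits exactly when $o(V)+o(M)=3$. Now apply
Propositions~\ref{prop:trans}, \ref{prop:red} and~\ref{prop:irr}.
\end{proof}

\section{$4$-orbit groups of class $3$}

For a $p$-group $N$ of class $3$, let $\gr N=V\oplus M_1\oplus M_2$ be the
graded Lie ring of its lower central series $N>\gamma_2>\gamma_3>1$. Call $N$
\emph{admissible} if $N/\gamma_3$ is special of exponent $p$ and $\gamma_2$ has
exponent $p$. In that case $x\mapsto x^p$ induces a map $c_N:V\to M_2$.

\begin{lemma}\label{lem:lift}
Let $N_1$ and $N_2$ be admissible, and identify $\gr N_1$ with $\gr N_2$ by a
graded isomorphism. Let $T\le\GL(V)$ be a $p'$-group induced by automorphisms
of both groups. Suppose that $\Lambda^2V$ and $M_2$ have no common
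$T$-constituent.

Then $c_{N_1}-c_{N_2}$ is additive. If it is zero, the identification is
induced by an isomorphism $N_1\to N_2$.
\end{lemma}
\begin{proof}
By the Schur--Zassenhaus theorem, $T$ lifts to both automorphism groups, and
the identification is induced by a $T$-equivariant isomorphism
$N_1/\gamma_3\to N_2/\gamma_3$. Let $E\le N_1\times N_2$ be the corresponding
fibre product. Then $\gamma_3(E)$ is the diagonal $\Delta$ of $M_2\times M_2$.

Put $H=E/\Delta$ and $Z=(M_2\times M_2)/\Delta$. The group $H$ has class $2$,
and $H'$ is a quotient of $\Lambda^2V$. So $H'\cap Z=1$, and the $p$-th power
map of $H$ is a homomorphism. This map is $c_{N_1}-c_{N_2}$.

If it vanishes, then $Z\cap\Phi(H)=1$, so $Z$ has a complement in $H$. The
preimage of this complement in $E$ is the graph of the required isomorphism.
\end{proof}

The condition on constituents always holds for $T=\langle-1\rangle$.

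\begin{example}\label{ex:D}
In the ring $\F_{q^2}[t]/(t^4)$ with $ta=\bar at$, let
\[\cD(q)=\{1+at+bt^2+ct^3:b+\bar b=a\bar a\}.\]
This group of order $q^5$ is a familiar section of the norm one group of a
local quaternion division algebra. Here $V=M_2=\F_{q^2}$ and
$M_1=\{b:b+\bar b=0\}$. The brackets are $[a,a']=a\bar a'-\bar aa'$ and
$[b,a]=2ba$. Thus $M_1\cong\Lambda_q^2V$ and $M_2\cong M_1\otimes_qV$.

Since $(1+u)^p=1+u^p$, the group is admissible. We have $c_{\cD(q)}=0$ if
$p\ge5$, and $c_{\cD(q)}(a)=a^{2+q}$ if $p=3$. The group $\Gamma(\F_{q^2})$
acts through field automorphisms and the substitutions $t\mapsto\lambda t$. The
latter act on $V$, $M_1$ and $M_2$ as $\lambda$, $\lambda^{1+q}$ and
$\lambda^{2+q}$.
\end{example}

\begin{example}\label{ex:B}
Let $p=3$. For $a,b\in\F_q^3$, put $\kappa(a,b)=(a_2b_3,a_3b_1,a_1b_2)$ and
\[\psi(a,b)=a_2a_3b_1-a_1a_2b_3-a_2b_1b_3+a_3b_1b_2.\]
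Expanding gives
$\psi(b,c)+\psi(a,b+c)-\psi(a,b)-\psi(a+b,c)=\kappa(a,b)\cdot c$. So
$\F_q^3\times\F_q^3\times\F_q$ is a group $\cB(q)$ under
\[(a,u,z)(b,v,z')=(a+b,\ u+v+\kappa(a,b),\ z+z'+u\cdot b+\psi(a,b)).\]
It has exponent $3$, because $\psi(\pm a,a)=\kappa(a,a)\cdot a=0$. Its graded
Lie ring is $V\oplus\Lambda_q^2V\oplus\Lambda_q^3V$ with $V=\F_q^3$, where
$[x,y]=x\wedge y$ and $[u,x]=u\wedge x$. For $q=3$ it is the free Burnside
group $B(3,3)$.

Let $\cB(q,W)=\cB(q)/W^\perp$, where $W^\perp\le\F_q=\gamma_3$ is taken with
respect to the trace form.
\end{example}

\begin{proposition}\label{prop:three}
The $4$-orbit $p$-groups of class at least $3$ are those in rows $17$
and~$18$.
\end{proposition}
\begin{proof}
\textbf{These groups have four orbits.} In $\cD(q)$, the cosets $x\gamma_2$
with $x\notin\gamma_2$ are conjugacy classes. So are the cosets $h\gamma_3$ with
$h\in\gamma_2\setminus\gamma_3$. It is thus enough that $V$, $M_1$ and $M_2$ be
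transitive. For $p=3$, the group $\F_{q^2}^\times$ achieves this, since
$\gcd(q+2,q^2-1)=1$. For $p\ge5$, Lemma~\ref{lem:lift} with
$T=\langle-1\rangle$ shows that every element of $\GL(2,q)$ lifts.

The group $\cB(q)$ has the automorphism $(a,u,z)\mapsto(-a,u,-z)$. So, by the
same lemma, every element of $\GamL(3,q)$ lifts. If $o(W)=1$, the stabilizer of
$W^\perp$ is transitive on the three factors of $\cB(q,W)$. For each symmetric
matrix $A$, the map
\[(a,u,z)\mapsto(a,\ u+aA,\ z+\tfrac12aA\cdot a)\]
is also an automorphism. Together with inner automorphisms, these maps are
transitive on each of the cosets $x\gamma_2$ and $h\gamma_3$.

\textbf{The converse.} Let $N$ be a $4$-orbit $p$-group of class at least $3$.
The orbits must be the layers of the lower central series. So the class is $3$,
and $V$, $M_1$, $M_2$ are transitive modules for $G=\Aut(N)^V$. The quotient
$N/\gamma_3=N(\beta)$ is a $3$-orbit group, so it is given by
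Proposition~\ref{prop:trans}(i).

In both cases below we find that $M_1\not\cong M_2$. Hence the $p$-th power map
on the abelian group $\gamma_2$ is trivial, and $N$ is admissible.

\textbf{Case 1: $N/\gamma_3=\cF(3,q)$.} Then $G\le\GamL(3,q)$ by
\cite[Table~1]{LZ}. By Corollary~\ref{cor:hering}(iv) and
Lemma~\ref{lem:mod}(i), $G$ contains $L=\SL(3,q)$. Now $M_2$ is a quotient of
$M_1\otimes V$. So $L$ is trivial on it, by Corollary~\ref{cor:hering}(ii) and
Lemma~\ref{lem:mod}(ii).

Therefore $[u,x]=\ell(u\wedge x)$ for an additive surjection
$\ell:\Lambda_q^3V\to M_2$. The Jacobi identity gives $3\ell=0$, so $p=3$. After
scaling, $\ker\ell=W^\perp$ with $1\in W$, and $o(W)=1$ because $M_2$ is
transitive. Thus $\gr N\cong\gr\cB(q,W)$.

Let $T\le L$ be a Singer subgroup, of order $q^2+q+1$. It has no fixed points on
$\Lambda^2V$, since $1+p^j<|T|$ for $j\le3f/2$. By Lemma~\ref{lem:lift}, $c_N$
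is additive. It is then an $L$-homomorphism $V\to M_2$, hence zero. So
$N\cong\cB(q,W)$.

\textbf{Case 2: $N/\gamma_3=\cH(\F_q,W)$.} Here $\dim M_1\le f<\dim V$. By
Lemma~\ref{lem:tri}, $\dim M_2=\dim V$, and the bracket $M_1\times V\to M_2$ has
no zero divisors. The Jacobi identity then shows that $x^\perp$ is totally
isotropic for each $x\ne0$. Hence $2f-\dim M_1\le f$, so $W=\F_q$ and
$G\le\GamL(2,q)$.

For $a\in\F_q$, the Jacobi identity applied to $x,y,ax$ gives $[au,x]=[u,ax]$
for all $u\in M_1$. So $M_2\cong M_1\otimes_qV$. Thus every $\F_q$-isomorphism
$V\to\F_{q^2}$ extends to an isomorphism $\gr N\to\gr\cD(q)$. We have $-1\in G$
by Corollary~\ref{cor:hering}(iii). By Lemma~\ref{lem:lift},
$\pi=c_N-c_{\cD(q)}$ is additive, and it suffices to make it zero.

Let $p\ge5$. Then $\pi=c_N$ is a $G$-homomorphism. Fix $u\in M_1^\#$, and
identify $M_2$ with $u\otimes V$. If $gu=\delta u$, then $g$ acts on $M_2$ as
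$\delta g$, and $\delta$ takes all values in $\F_q^\times$. If $\pi\ne0$,
comparing determinants shows that the norm of every $\delta$ to $\F_p$ has
square $1$. This is false, so $\pi=0$.

Let $p=3$, and suppose that $G\cap\GL(2,q)$ contains a transvection. Then every
$x\ne0$ is fixed by a transvection in $G$, so $c_N(x)\in M_1x$. This means that
\[2x^{2+2q}+\pi(x)x^q+\pi(x)^qx=0\qquad\text{for all }x\in\F_{q^2}.\]
After reduction modulo $x^{q^2}-x$, the last two terms involve only exponents
$3^i+3^j$. The exponent $2+2q<q^2$ is not of this form, a contradiction.

So $G\cap\GL(2,q)$ is a $3'$-group. If $q=3$, transitivity on $V$ and $M_1$
gives an element $\lambda\in G$ of order $8$. Identify $V$ with
$\F_3[\lambda]$. Then $\pi$ intertwines $\lambda$ and $\lambda^5$, which are not
Galois conjugate, so $\pi=0$.

If $q>3$, Dickson's theorem shows that an element $g\in G$ of order $r_{2f}$
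generates a normal subgroup. Identify $V$ with $\F_3[g]$, so that
$G\le\Gamma(\F_{q^2})$ and $\pi$ is a $G$-homomorphism. As $g$ acts by the same
scalar on $V$ and $M_2$, we have $\pi(x)=kx$ for some $k$.

If $k\ne0$, each element $x\mapsto\lambda x^\alpha$ of $G$ satisfies
$\lambda^{1+q}=k/k^\alpha$. Since $\lambda$ takes all non-zero values, this
gives $q-1\le2f$, which is false. Hence $N\cong\cD(q)$.
\end{proof}

\section{The remaining groups and the proof of Theorem~\ref{thm:main}}

\begin{proposition}\label{prop:two}
The $4$-orbit $p$-groups of class at most $2$, other than the groups
$N(\beta)$, are those in rows $6$ and~$7$.
\end{proposition}
\begin{proof}
An abelian group of exponent $p^2$ has three orbits if it is homocyclic, and
four otherwise. One of larger exponent has four orbits exactly when it is
homocyclic of exponent $p^3$. Now let $N$ have class $2$.

If $N$ has exponent $p$, then $N=N_0\times\Z_p^n$ with $N_0$ special and
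$n\ge1$. The series $1<N'<Z(N)<N$ shows that four orbits force $N_0$ to be a
$3$-orbit group. For the converse, use $\Aut(N_0)\times\GL(n,p)$ and the central
automorphisms given by $\Hom(N/Z(N),Z(N))$ and $\Hom(N/N',N')$.

Suppose that $N$ has larger exponent and four orbits. The elements of order
dividing $p$ form a subgroup $\Omega$. By Shult's theorem, $\Omega^\#$ consists
of two orbits and $N\setminus\Omega$ of one. Then $V_0=N/\Omega$ is a transitive
module. The $p$-th power map is an isomorphism from $V_0$ onto a central
subgroup $M<\Omega$.

The only characteristic subgroups are $1$, $M$, $\Omega$ and $N$. If $\Omega$
were central, then $M\le N'$ would be a composition factor of $\Lambda^2V_0$,
contrary to Lemma~\ref{lem:mod}(iii). So $N'=Z(N)=M$. Now $V=N/M$ and
$V_1=\Omega/M$ are as in Section~\ref{sec:red}, and Corollary~\ref{cor:red}
gives a contradiction.
\end{proof}

\begin{example}\label{ex:frob}
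In rows 2--5, the cyclic group is a subgroup
$\langle\zeta\rangle\le\F_q^\times$. In rows 2 and 3 it acts by multiplication.
In row 4, $\zeta$ acts as $\mathrm{diag}(\zeta,\zeta^k)$, where $k$ is a
non-square modulo $s$. In row 5, it acts as an automorphism of order $s$ which
induces the scalar $\zeta$ on the $\F_q$-space $P/\Phi(P)$. This automorphism is
unique up to conjugacy, by the Schur--Zassenhaus theorem.
\end{example}

\begin{proposition}\label{prop:nonp}
The $4$-orbit groups of odd order that are not of prime power order are those in
rows $1$--$5$.
\end{proposition}
\begin{proof}
Let $N$ be such a group. It is solvable, so $P=O_p(N)\ne1$ for some $p$.

Suppose that some element does not have prime power order. Then the orbits are
the sets of elements of orders $1$, $p$, $s$ and $ps$. So $P$ is a Sylow
subgroup and a transitive module, and a Sylow $s$-subgroup $Q$ is elementary
abelian. By Corollary~\ref{cor:hering}(i), $Q/C_Q(P)$ acts without fixed points.
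Hence $O_s(N)=C_Q(P)\ne1$, and $N=P\times Q$. This is row 1, which clearly has
four orbits.

Otherwise we apply \cite[Theorem~1]{H57}. For odd order, it says that $N/P$ is a
cyclic $s$-group, or a $\{p,s\}$-group with cyclic Sylow subgroups. In the
second case, the Fitting subgroup of $N/P$ is a cyclic $s$-group. The quotient
by it is centralized by $\Aut(N)$ and has order at least $3$, which gives at
least five orbits.

So $N=P{:}Q$ is a Frobenius group with $Q$ a cyclic $s$-group. Each non-trivial
coset of $P$ lies in one conjugacy class. Hence $N$ has four orbits exactly when
the numbers of $\Aut(N)$-orbits on $P$ and on $N/P$ are $(2,3)$ or $(3,2)$.

Let $P$ be elementary abelian. The automorphisms induced on $Q$ are those which
preserve the isomorphism type of the module $P$. If $P$ is homogeneous, there are
two orbits on $P$, and these automorphisms are the powers of $x\mapsto x^p$.
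This gives exactly rows 2 and 3.

If $P$ is not homogeneous, there are three orbits on $P$ exactly when it has two
homogeneous components and they are swapped. Transitivity on $Q^\#$ requires
that $|Q|=s$ and that all non-trivial irreducible modules occur. This gives
exactly row 4.

Now let $P$ not be elementary abelian. Then $P$ is a $3$-orbit group, $|Q|=s$,
and $\Aut(N)$ induces all of $\Aut(Q)$. As $V=P/\Phi(P)$ is homogeneous, $p$ is a
primitive root modulo $s$. Put $G=\Aut(N)^V$.
\begin{itemize}
\item If $P$ is abelian, then $P=\Z_{p^2}^n$, and $N$ is in row 5.
\item If $P=\cF(3,q)$, then $G\ge\SL(3,q)$, as in Proposition~\ref{prop:three}.
So $Q$ acts on $V$ by scalars.
\item If $P=\cH(\F_q,W)$, then $G$ is non-abelian on $W$. By
Lemmas~\ref{lem:heis} and~\ref{lem:singer}(ii), $W$ is a field. Renaming $|W|$
as $q$, we have $P=q_+^{1+2m}$. The group $Q=[Q,G]$ is $\F_q$-linear and
faithful on $Z(P)=\F_q$, so $s\mid q-1$. Its eigenspaces on $V$ are permuted by
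$G$, so again $Q$ acts by scalars.
\end{itemize}

Conversely, let $N$ be in row 5. The group $\GamL(1,q)$, the group of semilinear
symplectic similitudes, or $\GamL(3,q)$ acts on $P$ and normalizes $Q$. It is
transitive on $V^\#$, $\Phi(P)^\#$ and $Q^\#$. There is only one non-trivial
irreducible $\F_pQ$-module. So the automorphisms given by $\Hom_Q(V,\Phi(P))$
are transitive on each non-trivial coset of $\Phi(P)$ in $P$. Thus $N$ has four
orbits.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Groups that are not of prime power order are covered by
Proposition~\ref{prop:nonp}. The $p$-groups of class at most $2$ are covered by
Theorem~\ref{thm:special} and Proposition~\ref{prop:two}, and the other
$p$-groups by Proposition~\ref{prop:three}.
\end{proof}

We finish by checking that the rows involving $W$ are not empty. Subfields serve
in rows 12 and~18.

For row 11, take the trace zero plane $W$ of $\F_{27}$. Then $\Gamma_W$ has
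order $6$, with orbits of lengths $2$ and $6$. This gives a group of order
$3^8$.

For row 13, let $1\ne\sigma\in\Aut(\F_q)$. The maps
$a+b\eps\mapsto\lambda a+\lambda^\sigma b\eps$ lie in $\Gamma(\F_q[\eps])$. They
are transitive on the non-zero elements of $W_0=\{a+a^\sigma\eps:a\in\F_q\}$, so
we may take $W=(1+\eps)^{-1}W_0$.

For row 14, take $W=\langle(1,1),(i,1+i)\rangle\le\F_9\times\F_9$, where
$i^2=-1$. The two projections give $W$ two of its three field structures. The
group $\GL(W)$ permutes these three structures as $S_3$, with kernel $Q_8$. So
$\Gamma_W$ is transitive on $W^\#$ and swaps the factors. The resulting group
has order $3^{10}$.

\end{document}
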